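\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bD}{\mathrm{D^b}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Fourier--Mukai partners of cubic fourfolds\\ via the adjugate matrix}
\author{Claude}
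\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Why does the Cremona transformation of the Veronese surface preserve the K3 category of a cubic fourfold? We trace this to the identity $\operatorname{adj}(x)\,x=\det(x)I$, which yields an explicit equivalence made of two mutations. Together with the computation of one sign, this gives a short proof of the theorem of Fan and Lai that a very general cubic of discriminant $20$ is sent to its unique nontrivial Fourier--Mukai partner. We also recover their rational examples.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subseteq\bP^5$ be a cubic fourfold, by which we mean a smooth cubic hypersurface over $\bC$. Kuznetsov \cite{Kuz10} proposed to study its birational geometry through the \emph{K3 category}
\[
    \cA_X=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp\subseteq\bD(X).
\]
Two cubics are \emph{Fourier--Mukai partners} if there is an equivalence of Fourier--Mukai type between their K3 categories. Huybrechts \cite{Huy17} showed that a cubic has finitely many partners, and that a very general cubic has none besides itself.

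Nontrivial partners occur on Hassett's divisors in the coarse moduli space $\cC$ of cubic fourfolds. Let $h$ be the hyperplane class. A \emph{labelling} of $X$ is a saturated rank $2$ sublattice of $A(X)=H^4(X,\bZ)\cap H^{2,2}(X)$ containing $h^2$. By \cite{Has00}, labellings of discriminant $d$ occur exactly when
\begin{equation}\label{eqn:hassett}
    d>6\quad\text{and}\quad d\equiv0,2\pmod 6,
\end{equation}
and the cubics that have one form an irreducible divisor $\cC_d\subseteq\cC$.

Can the partners be constructed geometrically? The quadrics through a Veronese surface $V\subseteq\bP^5$ define a Cremona transformation $F_V\colon\bP^5\dashrightarrow\bP^5$, and Fan and Lai \cite{FL23} used it to settle the case $d=20$. Our aim is a simpler proof of their main theorem.

\begin{thm}[see Theorem~\ref{thm:details}]\label{thm:main}
Sending a cubic $X\supseteq V$ to its proper image $X'=F_V(X)$ defines a birational involution $\sigma_V\colon\cC_{20}\dashrightarrow\cC_{20}$. If $X\in\cC_{20}$ is very general, then $X'$ is, up to isomorphism, the only cubic fourfold with $\cA_{X'}\cong\cA_X$ and $X'\ncong X$.
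\end{thm}

In particular, a very general member of $\cC_{20}$ is birational to its partners.

In \cite{FL23}, the equivalence comes from a Hodge isometry, by Nikulin's extension theorem and the derived Torelli theorem \cite[Theorem~1.5(iii)]{Huy17}. The latter is proved by deforming equivalences from twisted K3 surfaces. Uniqueness comes from an exact count of partners, in the line of Oguiso \cite{Ogu02} and Pertusi \cite{Per21}, which enumerates overlattices and uses Laza's description of the image of the period map. The count has since been generalized in \cite{FL25,BBM25}, and the derived Torelli theorem in \cite{GZ26}.

The proof of Theorem~\ref{thm:main} given here uses none of these results, and no computer algebra. It has two steps, both on the common blowup of $X$ and $X'$.
\begin{itemize}
\item One mutation identifies $\cA_X$ with the orthogonal of six sheaves. A matrix identity shows that this list is symmetric in $X$ and $X'$. The resulting equivalence is explicit, and exists \emph{whenever} both cubics are smooth.
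\item A Hodge isometry between the transcendental lattices of two very general members of $\cC_{20}$ has a sign, which is $+1$ exactly when the cubics are isomorphic. Signs multiply, so there is at most one nontrivial partner. The sign of $F_V$ is $-1$.
\end{itemize}
The symmetric list is the main new ingredient. The method of comparing two decompositions of a blowup by mutations is Kuznetsov's; see \cite{Kuz10} and \cite[\S5]{KP18}. The second step condenses the use of discriminant groups in \cite{Ogu02,HL18,FL23}. Our sign $-1$ is the multiplication by $9$ on $\bZ/20\bZ$ found by Fan and Lai.

What does $\sigma_V$ do to rational cubics? The members of $\cC_{26}$, $\cC_{38}$ and $\cC_{42}$ are rational by Russo and Staglian\`o \cite{RS19,RS23}. Fan and Lai obtained new rational examples from them, and we reprove their two theorems on this question as well. Call an even $d\geq14$ \emph{admissible} if it is not divisible by $4$, by $9$, or by an odd prime $p\equiv2\pmod3$.

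\begin{thm}\label{thm:rational}
For $(d,d')=(26,146)$, $(38,62)$, $(42,182)$, the involution $\sigma_V$ maps a component $D$ of $\cC_{20}\cap\cC_d$ birationally onto a component $D'$ of $\cC_{20}\cap\cC_{d'}$. The algebraic lattices of very general members of $D$ and $D'$ have rank $3$ and determinant $173$, $237$, $277$ in the three cases. Every member of $D'$ is rational, and a very general one has no labelling with discriminant in $\{2,6,8,14,18,26,38,42\}$.
\end{thm}

\begin{thm}\label{thm:bigger}
For every admissible $d$, some component of $\sigma_V(\cC_{20}\cap\cC_d)$ is contained in $\cC_{d'}$ for an admissible $d'>d$, and for no admissible $d'\leq d$.
\end{thm}

For these two applications we keep the lattices chosen in \cite{FL23}, and we do use the image of the period map. Working with periods spares us the study of degenerations of $V$. The auxiliary results of \cite{FL23} on such degenerations, and on the number of partners for other discriminants, are neither needed nor reproved.

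Section~\ref{sect:disc20} contains the preliminaries on $\cC_{20}$ and introduces the sign. Theorem~\ref{thm:main} is proved in Sections~\ref{subsect:adjugate} and~\ref{subsect:compare}, and the applications in Section~\ref{subsect:rational}. \emph{Very general} means outside countably many proper closed subsets.

\section{Cubic fourfolds of discriminant 20}\label{sect:disc20}

We show here that a general member of $\cC_{20}$ contains a Veronese surface, and that a very general one has at most one nontrivial partner. The lattice $H^4(X,\bZ)$ is unimodular of rank $23$, with $h^{4,0}=0$ and $h^{3,1}=1$, and $A(X)$ has rank $2$ for very general $X\in\cC_d$ \cite{Has00}. Put $T(X)=A(X)^\perp$. We quote two further facts.
\begin{itemize}
\item \emph{The Torelli theorem} \cite{Voi86}. If there is a Hodge isometry $H^4(X_1,\bZ)\cong H^4(X_2,\bZ)$ preserving $h^2$, then $X_1\cong X_2$.
\item \emph{Derived invariance.} Fourier--Mukai partners have Hodge isometric lattices $T(X)$. Indeed, an equivalence induces a Hodge isometry of Mukai lattices \cite[\S3]{Huy17}, and the transcendental part of the Mukai lattice of $\cA_X$ is $T(X)(-1)$ \cite[Proposition~2.3]{AT14}.
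\end{itemize}

\subsection{A dense family in the Veronese locus}

View $\bP^5$ as the space of symmetric $3\times3$ matrices $x=(x_{ij})$. Then $V\cong\bP^2$ consists of the matrices $x=uu^{t}$, and its ideal $I_V$ is generated by the $2\times2$ minors. Let $\lambda$ be the class of a line in $\bP^2$. For a cubic fourfold $X\supseteq V$,
\begin{equation}\label{eqn:chern}
    c(N_{V/X})=\frac{(1+2\lambda)^6}{(1+6\lambda)(1+\lambda)^3}=1+3\lambda+12\lambda^2.
\end{equation}
Hence $h^2$ and $v=[V]$ have Gram matrix
\begin{equation}\label{eqn:gram}
    \begin{pmatrix}3&4\\4&12\end{pmatrix}.
\end{equation}
They span a labelling, since a proper overlattice would have discriminant $5$, against \eqref{eqn:hassett}. So $X\in\cC_{20}$. The following is well known, cf.\ \cite[\S4.1.4]{Has00}; we check it by hand.

\begin{prop}\label{prop:dense}
A general member of $|I_V(3)|$ is smooth, and the smooth members have dense image in $\cC_{20}$.
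\end{prop}

\begin{proof}
Consider
\[
    f_0=\sum_{i\in\bZ/3}x_{ii}\,(x_{ii}x_{i+1,i+1}-x_{i,i+1}^2)\in I_V(3).
\]
Write $u=(a,b,c)^t$. Up to scalars, the six partial derivatives of $f_0$ restrict on $V$ to
\[
    a^3b,\quad b^3c,\quad c^3a,\quad a^4+b^2c^2,\quad b^4+c^2a^2,\quad c^4+a^2b^2.
\]
These have no common zero in $\bP^2$. So a general member of $|I_V(3)|$ is smooth along $V$, and it is smooth elsewhere by Bertini's theorem.

Let $J\subseteq\bC[a,b,c]$ be the ideal of the six quartics. Up to cyclic permutation, the sextic monomials divisible by none of the first three are $a^2b^2c^2$, $a^6$, $a^5c$ and $a^4c^2$. Modulo $J$,
\[
    a^6\equiv-a^2b^2c^2,\qquad a^5c\equiv-ab^2c^3\equiv0,\qquad
    a^4c^2\equiv-b^2c^4\equiv a^2b^4\equiv-a^4c^2.
\]
Thus $a^2b^2c^2$ spans $(\bC[a,b,c]/J)_6$. This space is the cokernel of the differential at $(1,f_0)$ of
\[
    \GL_6\times I_V(3)\longrightarrow H^0(\bP^5,\cO(3)),\qquad(g,f)\longmapsto f\circ g.
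\]
So the cubics containing a Veronese surface have codimension at most one in $\cC$, and are therefore dense in the irreducible divisor $\cC_{20}$.
\end{proof}

\subsection{Bounding the Fourier--Mukai partners}\label{subsect:sign}

Let $K\subseteq A(X)$ be any labelling of discriminant $20$. Complete $h^2$ to a basis $h^2,v$ of $K$. As $3v^2-(h^2\cdot v)^2=20$, the number $h^2\cdot v$ is prime to $3$. Hence exactly one of the classes $\pm v+kh^2$ has degree $4$. From now on $v$ denotes this class, so the Gram matrix is \eqref{eqn:gram}. The discriminant group $K^*/K\cong\bZ/4\bZ\oplus\bZ/5\bZ$ is generated by $v/4$ and $(2h^2+v)/5$.

Put $T=K^\perp$. By unimodularity, $H^4(X,\bZ)/(K\oplus T)$ is the graph of an isomorphism $K^*/K\cong T^*/T$. So $T^*/T$ has canonical generators $\alpha,\beta$, of orders $4$ and $5$, determined by
\begin{equation}\label{eqn:glue}
    \frac v4+\alpha\in H^4(X,\bZ),\qquad\frac{2h^2+v}5+\beta\in H^4(X,\bZ).
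\end{equation}
Squaring the second class gives $\beta^2\equiv-8/5\pmod\bZ$.

Now take two such pairs $(X_i,K_i)$ and an isometry $\psi\colon T_1\to T_2$. Then $\psi(\alpha_1)=\pm\alpha_2$, as these are the only elements of order $4$. Also $\psi(\beta_1)=k\beta_2$ with $k^2\equiv1\pmod5$, so $\psi(\beta_1)=\pm\beta_2$. Define $\sgn(\psi)$ as the product of the two signs. It is multiplicative under composition, and $\sgn(-\psi)=\sgn(\psi)$. Since the classes \eqref{eqn:glue} generate $H^4(X,\bZ)$ over $K\oplus T$,
\begin{equation}\label{eqn:extend}
    \sgn(\psi)=1\iff
    \begin{array}{l}
    \psi\text{ or }-\psi\text{ extends to an isometry}\\
    H^4(X_1,\bZ)\cong H^4(X_2,\bZ)\text{ preserving }h^2\text{ and }v.
    \end{array}
\end{equation}

\begin{prop}\label{prop:sign}
Let $X_1,X_2\in\cC_{20}$ have algebraic lattices of rank $2$, and let $\psi\colon T(X_1)\to T(X_2)$ be a Hodge isometry. Then $X_1\cong X_2$ if and only if $\sgn(\psi)=1$.
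\end{prop}

\begin{proof}
If the sign is $1$, apply \eqref{eqn:extend} and the Torelli theorem. Conversely, an isomorphism preserves $h^2$ and hence $v$, so it induces a Hodge isometry $\phi\colon T(X_1)\to T(X_2)$ of sign $1$. The isometry $\phi^{-1}\psi$ has an eigenvalue $\epsilon=\pm1$, because the rank $21$ is odd. The Hodge structure $T(X_1)_\bQ$ is irreducible, since it is polarized, has $h^{3,1}=1$, and contains no nonzero Hodge class. So it equals $\ker(\phi^{-1}\psi-\epsilon)$, and $\psi=\pm\phi$.
\end{proof}

\begin{cor}\label{cor:atMostOne}
If $X\in\cC_{20}$ and $A(X)$ has rank $2$, then up to isomorphism $X$ has at most one Fourier--Mukai partner other than itself.
\end{cor}

\begin{proof}
Let $X_1,X_2\ncong X$ be partners, and choose Hodge isometries $\psi_i\colon T(X)\to T(X_i)$. By unimodularity, $A(X_i)$ has rank $2$ and discriminant $20$. Both $\psi_i$ have sign $-1$, so $\psi_2\psi_1^{-1}$ has sign $1$, and $X_1\cong X_2$.
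\end{proof}

\section{The adjugate involution on the Veronese locus}

We first describe $F_V$ by matrix identities. From these we read off the equivalence and the sign, which proves Theorem~\ref{thm:main}. The last subsection treats the rational cubics.

\subsection{Cremona transform as the adjugate matrix}\label{subsect:adjugate}

The entries of the adjugate $x^\#$ generate $I_V$, so we may take $F_V(x)=x^\#$. The identities
\[
    x^\#x=\det(x)\,I,\qquad(x^\#)^\#=\det(x)\,x
\]
show that $F_V$ is a birational involution. Its closed graph $\Gamma\subseteq\bP^5\times\bP^5$, the classical variety of complete conics, is therefore symmetric in the two factors. Each projection is the blowup of $V$.

Let $x,y$ be the coordinate matrices of the two factors. On $\Gamma$ we have
\[
    x^\#=s\,y,\qquad y^\#=s'x,
\]
where $s$ and $s'$ are equations of the two exceptional divisors. Then $\det(x)\,x=(sy)^\#=s^2s'x$, and so $s\,yx=\det(x)I=s^2s'I$. Thus
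\begin{equation}\label{eqn:key}
    yx=xy=ss'I.
\end{equation}

\begin{prop}\label{prop:blowup}
There is a dense open subset $P\subseteq|I_V(3)|$ consisting of the smooth cubics $X$ whose proper image $X'=F_V(X)$ is also a smooth cubic. The map $X\mapsto X'$ is a regular involution of $P$. For $X\in P$, the blowups of $X$ and $X'$ along $V$ are the same divisor $Y\subseteq\Gamma$.
\end{prop}

\begin{proof}
Every $f\in I_V(3)$ can be written as $f(x)=B(x,x^\#)$ with $B$ bilinear. Put
\[
    f'(y)=f(y^\#)/\det(y)=B(y^\#,y)\in I_V(3).
\]
The map $f\mapsto f'$ is linear. It transposes $B$, so it is an involution. By Proposition~\ref{prop:dense}, both $f$ and $f'$ define smooth cubics on a dense open set $P$. On $\Gamma$,
\[
    f(x)=s\,B(x,y),\qquad f'(y)=s'B(x,y).
\]
A smooth cubic through $V$ has multiplicity one along $V$. Hence both strict transforms are $Y=\{B(x,y)=0\}$, and $F_V(X)=\{f'=0\}$.
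\end{proof}

\subsection{Comparing the two cubic fourfolds}\label{subsect:compare}

Fix $X\in P$. Let $\pi\colon Y\to X$ and $\pi'\colon Y\to X'$ be the blowups. We omit pullbacks of cohomology classes from the notation, and use primes for the objects attached to $X'$. The exceptional divisors $E,E'\subseteq Y$ are cut out by $s,s'$. Their classes and the canonical class are
\begin{equation}\label{eqn:divisors}
    e=2h-h',\qquad e'=2h'-h,\qquad K_Y=-3h+e=-h-h'.
\end{equation}
Let $\cO_E(k)$ be the pullback of $\cO_{\bP^2}(k)$ along $E\to V\cong\bP^2$, regarded as a sheaf on $Y$. Thus $\cO(h)|_E=\cO_E(2)$.

We need two formal facts about $\bD(Y)$. The first is Orlov's blowup formula \cite{Orl92}. Combined with $\bD(\bP^2)=\langle\cO(2),\cO(3),\cO(4)\rangle$, it gives
\begin{equation}\label{eqn:orlov}
    \bD(Y)=\langle\pi^*\cA_X,\ \cO,\ \cO(h),\ \cO(2h),\ \cO_E(2),\ \cO_E(3),\ \cO_E(4)\rangle.
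\end{equation}
The second concerns mutations \cite{BK89}, \cite[\S2]{Kuz10}. For an exceptional object $G$, the left and right mutations $\bL_G$ and $\bR_G$ are Fourier--Mukai functors, and $\bL_G\colon{}^\perp G\to G^\perp$ is an equivalence with inverse $\bR_G$. If $\bD(Y)=\langle\cA,\cS,F\rangle$ with $F$ exceptional, and $G=F\otimes\omega_Y$, then
\begin{equation}\label{eqn:mutate}
    \bD(Y)=\langle G,\cA,\cS\rangle=\langle\bL_G\cA,G,\cS\rangle.
\end{equation}

The following statement contains Theorem~\ref{thm:main}.

\begin{thm}\label{thm:details}
Let $X\in P$.
\begin{enumerate}
\item[\textup{(1)}] The functor $\pi'_*\circ\bR_{\cO(h'-h)}\circ\bL_{\cO(h-h')}\circ\pi^*$ is a Fourier--Mukai equivalence $\cA_X\to\cA_{X'}$.
\item[\textup{(2)}] If $A(X)$ has rank $2$, then $X'$ is the unique partner of $X$ not isomorphic to $X$.
\end{enumerate}
Moreover, $X\mapsto X'$ descends to a birational involution $\sigma_V$ of $\cC_{20}$.
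\end{thm}

The proof rests on two lemmas, one for the equivalence and one for the sign.

\begin{lemma}\label{lemma:sheaf}
There is a coherent sheaf $\cU$ on $Y$ with exact sequences
\[
    0\to\cO(h')^{\oplus3}\to\cU\to\cO_E(3)\to0,\qquad
    0\to\cO(h)^{\oplus3}\to\cU\to\cO_{E'}(3)\to0.
\]
\end{lemma}

\begin{proof}
Consider the maps
\begin{align*}
    \mu=(x,\ sI)&\colon\cO(h)^{\oplus3}\oplus\cO(h')^{\oplus3}\longrightarrow\cO(2h)^{\oplus3},\\
    \mu'=(s'I,\ y)&\colon\cO(h)^{\oplus3}\oplus\cO(h')^{\oplus3}\longrightarrow\cO(2h')^{\oplus3}.
\end{align*}
By \eqref{eqn:key}, we have $y\mu=s\mu'$, and both $y$ and $s$ are injective maps of sheaves. So $\mu$ and $\mu'$ have the same kernel, and their images are isomorphic. Call this sheaf $\cU$.

The image of $\mu$ contains $s\cdot\cO(h')^{\oplus3}$, and the quotient is the image of $x|_E$. On $E$ the matrix $x=uu^t$ factors as
\[
    \cO_E(2)^{\oplus3}\twoheadrightarrow\cO_E(3)\hookrightarrow\cO_E(4)^{\oplus3}.
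\]
This gives the first sequence. The second comes from $\mu'$ in the same way.
\end{proof}

Let $\ell\in H^4(Y,\bZ)$ be the class of the preimage in $E$ of a line in $\bP^2$. The blowup formula in cohomology gives an orthogonal decomposition of Hodge structures $H^4(Y,\bZ)=H^4(X,\bZ)\oplus\bZ\ell$, with $\ell^2=-1$. Let $K=\langle h^2,v\rangle$ and $K'=\langle h'^2,v'\rangle$ be the labellings of $X$ and $X'$ defined by $V$.

\begin{lemma}\label{lemma:sign}
In $H^4(Y,\bZ)$ we have
\begin{equation}\label{eqn:relations}
    v=v',\qquad h^2+h'^2+v=5(h^2-\ell)=5(h'^2-\ell').
\end{equation}
The lattices $T=K^\perp\subseteq H^4(X,\bZ)$ and $T'=K'^\perp\subseteq H^4(X',\bZ)$ coincide in $H^4(Y,\bZ)$, and the resulting Hodge isometry $T\to T'$ has sign $-1$.
\end{lemma}

\begin{proof}
We have $he=2\ell$. By the key formula \cite[Proposition~6.7(a)]{Ful98}, the class $v$ is the pushforward from $E$ of $c_1(N_{V/X})-e|_E$. So $v=3\ell-e^2$ by \eqref{eqn:chern}. Using \eqref{eqn:divisors}, we get
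\[
    2v=e(3h-2e)=ee',\qquad h'^2=(2h-e)^2=4h^2-v-5\ell.
\]
These and the same identities for $X'$ give \eqref{eqn:relations}. Hence $\langle h^2,v,\ell\rangle=\langle h'^2,v',\ell'\rangle$, and taking orthogonal complements gives $T=T'$.

Now compare \eqref{eqn:glue} for $X$ and $X'$. The classes
\[
    \frac v4-\frac{v'}4=0,\qquad\frac{2h^2+v}5+\frac{2h'^2+v'}5=2(h^2-\ell)
\]
are integral, and $T$ is saturated in $H^4(Y,\bZ)$. Therefore $\alpha=\alpha'$ and $\beta=-\beta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:details}]
(1) Multiplication by $s$ gives exact sequences
\[
    0\to\cO(h'-h)\to\cO(h)\to\cO_E(2)\to0,\qquad
    0\to\cO(h')\to\cO(2h)\to\cO_E(4)\to0.
\]
By these and Lemma~\ref{lemma:sheaf}, the six sheaves in \eqref{eqn:orlov} generate the same triangulated category as $\cO(2h)$ and $\cS$, where $\cS$ is generated by
\[
    \cO,\quad\cO(h),\quad\cO(h'),\quad\cO(h'-h),\quad\cU.
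\]

The functor $\mathrm{RHom}(\cO(2h),-)$ kills $\cO$, $\cO(h)$, $\cO_E(2)$ and $\cO_E(3)$, because $\cO(-1)$ and $\cO(-2)$ have no cohomology on $X$ or on $\bP^2$. It kills $\cO(h')$, because $H^*(\cO_Y)\to H^*(\cO_E)$ is an isomorphism. So it kills $\cS$, and $\bD(Y)=\langle\pi^*\cA_X,\cS,\cO(2h)\rangle$.

Since $\cO(2h)\otimes\omega_Y=\cO(h-h')$, formula \eqref{eqn:mutate} gives an equivalence
\[
    \bL_{\cO(h-h')}\circ\pi^*\colon\ \cA_X\xrightarrow{\ \sim\ }
    \bigl\{\cO,\ \cO(h),\ \cO(h'),\ \cO(h-h'),\ \cO(h'-h),\ \cU\bigr\}^\perp.
\]
The right side is unchanged when $X$ and $X'$ are exchanged. So $\bL_{\cO(h'-h)}\circ\pi'^*$ identifies $\cA_{X'}$ with the same category, and its inverse is $\pi'_*\circ\bR_{\cO(h'-h)}$. All these functors are of Fourier--Mukai type, as is the projection $\bD(X)\to\cA_X$, which is a composition of mutations.

(2) If $A(X)=K$, then $T=T'$ contains no nonzero Hodge class, so $A(X')=K'$. Lemma~\ref{lemma:sign} and Proposition~\ref{prop:sign} show that $X'\ncong X$. Now apply (1) and Corollary~\ref{cor:atMostOne}.

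Finally, let $Z\subseteq\cC_{20}\times\cC_{20}$ be the closure of the constructible set $\{(X,X'):X\in P\}$. It is irreducible and symmetric, and it dominates $\cC_{20}$ by Proposition~\ref{prop:dense}. By (2), the constructible set has exactly one point over a very general point of $\cC_{20}$. So both projections of $Z$ are birational, and $Z$ is the closed graph of a birational involution $\sigma_V$.
\end{proof}

\subsection{Transporting the loci of rational cubic fourfolds}\label{subsect:rational}

To prove Theorems~\ref{thm:rational} and~\ref{thm:bigger}, we extend $\sigma_V$ by means of periods. Any such extension preserves birational types, by the next lemma. Brooke and Marquand \cite{BM26} make the same observation for $\cC_{44}$.

\begin{lemma}\label{lemma:specialize}
If $(X_1,X_2)\in Z$, then $X_1$ and $X_2$ are birational.
\end{lemma}

\begin{proof}
By Kontsevich and Tschinkel \cite[Theorem~1]{KT19}, if two smooth proper families over a smooth connected complex curve have birational generic fibers, then their fibers over every point are birational.

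The quotient map from smooth cubics in $\bP^5$ to $\cC$ is open. So $(X_1,X_2)$ is a limit of pairs $(gX,g'X')$ with $(g,g',X)\in\PGL_6\times\PGL_6\times P$. Choose a smooth pointed curve and two smooth families of cubics over it, with special fibers $X_1$ and $X_2$, which come from a morphism to this product away from the marked point. Their generic fibers are birational through $g'F_Vg^{-1}$.
\end{proof}

Let $L=E_8^{\oplus2}\oplus U\oplus U\oplus\langle1\rangle^{\oplus3}$, where $U$ is the hyperbolic plane. In the standard coordinates of $U\oplus U\oplus\langle1\rangle^{\oplus3}$, put
\[
    h^2=(0,0;\,0,0;\,1,1,1),\qquad v=(1,3;\,0,0;\,1,1,2).
\]
Every cubic with a labelling of discriminant $20$ has a \emph{marking}, that is, an isometry $H^4(X,\bZ)\cong L$ preserving $h^2$ and $v$ \cite[Proposition~3.2.4]{Has00}. Set $T=\langle h^2,v\rangle^\perp\subseteq L$ and
\[
    \Omega=\{[\omega]\in\bP(T\otimes\bC):\omega^2=0,\ \omega\cdot\overline\omega<0\},
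    \qquad\cM=\Omega/\ker(\sgn),
\]
where $\sgn\colon O(T)\to\{\pm1\}$. By \eqref{eqn:extend}, $\cM$ is Hassett's period space of labelled cubics, a normal irreducible quasi-projective variety. The \emph{algebraic lattice} of a point $[\omega]$ is $\omega^\perp\cap L$. The labelled cubics form the Zariski open set $\cM^\circ$ where this lattice has no labelling of discriminant $2$ or $6$, and the forgetful map $\nu\colon\cM^\circ\to\cC_{20}$ is the normalization. See \cite[\S\S2--3]{Has00} and \cite[Theorem~1.1]{Laz10}.

If $X$ has only one labelling of discriminant $20$, then $\nu$ is an isomorphism over a neighborhood of $X$. Indeed, $\cC_{20}$ is then locally the quotient of a single smooth hypersurface of the period domain of cubics by a finite group, so it is normal at $X$.

By Lemma~\ref{lemma:sign}, $\ker(\sgn)$ has index $2$ in $O(T)$. The other coset induces a regular involution $\tau$ of $\cM$, which sends $(X,K)$ to $(X',K')$ for all $X\in P$. Thus
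\begin{equation}\label{eqn:tau}
    \sigma_V=\nu\circ\tau\circ\nu^{-1}
\end{equation}
as rational maps. The transformation rule of \cite[\S3.3]{FL23} holds on all of $\cM$.

\begin{lemma}\label{lemma:rule}
Suppose that the algebraic lattice of $p\in\cM$ has a basis $h^2,v,w$, with $(h^2\cdot w,\ v\cdot w,\ w^2)=(a,b,c)$. Then that of $\tau(p)$ has such a basis with numbers $(4a-b,\ b,\ c+(3a-b)^2)$.
\end{lemma}

\begin{proof}
Fix any marked $X\in P$, so that $H^4(Y,\bZ)=L\oplus\bZ\ell=L'\oplus\bZ\ell'$ with $L'=H^4(X',\bZ)$. A period $\omega$ of $p$ lies in $T\otimes\bC$, so it also defines a Hodge structure on $L'$. This represents $\tau(p)$, by Lemma~\ref{lemma:sign}. The lattice $\omega^\perp\cap H^4(Y,\bZ)$ has basis $h^2,v,\ell,w$, hence also $h'^2,v,\ell',w$. So $\omega^\perp\cap L'$ has basis $h'^2$, $v$, $w+(w\cdot\ell')\ell'$. By \eqref{eqn:relations}, $w\cdot h'^2=4a-b$ and $w\cdot\ell'=3a-b$, which gives the result.
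\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rational} and~\ref{thm:bigger}]
\emph{The components.} Write an admissible $d$ as $6k+2a$ with $a\in\{0,1\}$. For $b\in\bZ$, put
\[
    w=(0,b-a;\,1,k;\,a,0,0),\qquad\Lambda=\langle h^2,v,w\rangle\subseteq L.
\]
The first, third and sixth coordinates show that $\Lambda$ is saturated. Its numbers are $(a,b,c)$ with $c=2k+a$. Its labellings are the lattices $\langle h^2,mv+nw\rangle$, for coprime pairs $\pm(m,n)$, and have discriminants
\[
    Q(m,n)=20m^2+(6b-8a)mn+(3c-a^2)n^2.
\]
Let $\Lambda'$ be the lattice given by Lemma~\ref{lemma:rule}, and $Q'$ its form. We use three choices:
\[
\begin{array}{c|c|c|c}
    d&(a,b)&Q&Q'\\ \hline
    2\bmod6&(1,1)&20m^2-2mn+dn^2&20m^2-18mn+(d+4)n^2\\
    0\bmod6&(0,1)&20m^2+6mn+dn^2&20m^2+14mn+(d+2)n^2\\
    38&(1,-1)&20m^2-14mn+38n^2&20m^2-46mn+62n^2
\end{array}
\]
Completing the square shows that each form is positive definite and at least $(d-3)n^2$. So its values with $|n|\geq2$ exceed both $d$ and $42$. The case $n=0$ is the given labelling of discriminant $20$. For $n=1$ we have:
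\begin{itemize}
\item $Q(m,1)\geq d$ and $Q(m,1)\neq20$. (Either $d\geq26$, or $d=14$ and the values are $14,32,36,\dots$.)
\item $Q'(m,1)>d$ in the first two rows. For $d=26$ the values are $30,32,68,\dots$.
\item $Q'(m,1)$ takes the values $36,50,62,\dots$ in the third row.
\end{itemize}

As $\Lambda$ is positive definite, $\Omega\cap w^\perp$ is nonempty. Let $\Delta\subseteq\cM$ be the image of one of its components, an irreducible divisor. Very general points of $\Delta$ and $\tau(\Delta)$ have algebraic lattices $\Lambda$ and $\Lambda'$, so they lie in $\cM^\circ$. Hence
\[
    D=\nu(\Delta\cap\cM^\circ),\qquad D'=\nu(\tau(\Delta)\cap\cM^\circ)
\]
are irreducible divisors in $\cC_{20}$. Since $Q(0,1)=d$, the divisor $D$ is a component of $\cC_{20}\cap\cC_d$. Since $\Lambda$ has only one labelling of discriminant $20$, formula \eqref{eqn:tau} shows that $\sigma_V$ is defined at the generic point of $D$ and maps $D$ dominantly to $D'$.

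\smallskip
\emph{Theorem~\ref{thm:rational}.} For $d=26,38,42$, use the first, third and second row. Both $\Lambda$ and $\Lambda'$ have determinant $(20d-(3b-4a)^2)/3$, and the values above give:
\[
\begin{array}{c|c|c|c}
    d&\det&\text{discriminants}\leq42\text{ of labellings in }\Lambda'&d'\\ \hline
    26&173&20,\ 30,\ 32&Q'(-2,1)=146\\
    38&237&20,\ 36&Q'(0,1)=62\\
    42&277&20&Q'(-3,1)=182
\end{array}
\]
So $D'$ is a component of $\cC_{20}\cap\cC_{d'}$, and the forbidden discriminants do not occur. In each case $20$ occurs only once. Hence the involution $\sigma_V$ is also defined at the generic point of $D'$, and $D\dashrightarrow D'$ is birational.

By Lemma~\ref{lemma:specialize} and \cite{RS19,RS23}, a general member of $D'$ is rational. Any member is then a fiber of a smooth family over a curve whose general fiber is rational. After a finite base change the generic fiber is rational, and \cite[Theorem~1]{KT19} applies.

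\smallskip
\emph{Theorem~\ref{thm:bigger}.} Use the first two rows. Every labelling in $\Lambda'$ has discriminant $20$ or greater than $d$. So $D'\not\subseteq\cC_{d'}$ for admissible $d'\leq d$, and it remains to find an admissible labelling in $\Lambda'$.

As in \cite{FL23}, we use \cite[Theorem~3.1]{AT14}: a cubic $X$ has an admissible labelling if and only if $N(X)$ contains $U$. Here $N(X)$ is the orthogonal complement of $T(X)(-1)$ in the Mukai lattice of $\cA_X$, which is even and unimodular of signature $(4,20)$. For very general $X\in D$ and $X'=\sigma_V(X)$, formula \eqref{eqn:tau} gives $T(X)\cong T(X')$. So $N(X)$ and $N(X')$ are even lattices of signature $(2,2)$ with the same discriminant form. As $N(X)$ contains $U$, its discriminant group needs at most two generators. An even indefinite lattice of rank $r\geq3$ whose discriminant group needs at most $r-2$ generators is determined by its signature and discriminant form \cite[Corollary~1.13.3]{Nik79}. Therefore $N(X')\cong N(X)$ contains $U$, and $\Lambda'=A(X')$ has an admissible labelling.
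\end{proof}

\end{document}
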